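\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[The maximal degree of a finite loop space]{The maximal degree of a finite loop space that is not rationally Lie}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 55P35; Secondary: 55P15, 55R35}

\begin{abstract}
We prove that a connected finite loop space whose degrees are all at most $23$ is rationally equivalent to a compact Lie group, whatever its rank. The bound is best possible. We also construct infinitely many rationally indecomposable finite loop spaces which are not rationally Lie, so that no finite list of exceptions accounts for all rational types. The proofs use no machine calculation.
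\end{abstract}

\maketitle

\section{Introduction}
It was long conjectured that every connected finite loop space is \emph{rationally Lie}, that is, rationally equivalent to a compact Lie group (see \cite{AW80}, \cite[p.~67]{kane88}). Andersen, Bauer, Grodal and Pedersen \cite{ABGP} found a counterexample of rank $66$, and showed by a computer search that the conjecture holds in smaller rank. Such a search covers finitely many rational types. Here we determine exactly how far the conjecture holds when one bounds the degrees and leaves the rank arbitrary. We then show that beyond this range it fails in infinitely many independent ways.

To state the results we fix some terminology. A connected finite loop space is a finite connected CW-complex $Y$ with an equivalence $Y\simeq\Omega BY$. Its rational cohomology is exterior on generators of dimensions $2d_1-1,\ldots,2d_r-1$. The $d_i$ are the \emph{degrees} of $Y$, and they determine its rational type. Restrictions in terms of the maximal degree go back to Clark \cite{clark63}. The counterexample of rank $66$ has maximal degree $30$, and \cite[Rem.~2.3]{ABGP} gives another, of rank $74$ and dimension $1250$, with maximal degree $24$.

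\begin{thm}\label{main}
There is a connected finite loop space of maximal degree $h$ which is not rationally Lie if and only if $h\geq 24$. In particular, a connected finite loop space $Y$ with $\pi_n(Y)\otimes\Q=0$ for $n>45$ is rationally equivalent to a compact Lie group.
\end{thm}

The content of the theorem is the `only if' part; the `if' part follows easily from the example of rank $74$. A simply connected finite loop space is $p$-regular, i.e., a product of spheres after $p$-completion, exactly when $p$ is at least its maximal degree \cite[Thm.~2.1]{ABGP}. Thus every simply connected $23$-regular finite loop space is rationally Lie, and $23$ is the largest prime with this property.

One might still hope that every finite loop space is rationally a product of Lie groups and members of some finite list. Our second theorem rules this out. Call $Y$ \emph{rationally indecomposable} if it is not rationally equivalent to a product of two non-contractible connected finite loop spaces.

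\begin{thm}\label{infinite}
For every $n\geq2$ there is a rationally indecomposable connected finite loop space $Y_n$ of maximal degree $28\cdot2^n-2$ such that no power $Y_n\times\cdots\times Y_n$ is rationally Lie.
\end{thm}

The question of finding generators for monoids of realizable degrees is raised, for polynomial cohomology rings, in \cite[\S1]{AG}. We do not determine the least \emph{dimension} of a counterexample; the smallest we know of remains $1250$.

The topology enters through the following known result. The \emph{degree vector} of a collection of degrees records the multiplicity of each degree. Let $M_p$ be the monoid of degree vectors of finite $\Q_p$-reflection groups.

\begin{lemma}[{\cite[\S1 and Lem.~1.2]{ABGP}}]\label{realize}
The degree vectors of connected finite loop spaces are exactly the elements of $\bigcap_p M_p$.
\end{lemma}

This rests on the Weyl groups of Dwyer-Wilkerson \cite{DW94} and on the existence of a connected $p$-compact group for each $\Q_p$-reflection group \cite{AGMV,DW93}; see also \cite{grodal}. We take from \cite{ABGP} the use of linear functionals to separate degree vectors. We also use the special role of the small primes and the dihedral groups \cite[Thm.~1.3]{ABGP}, the latter attributed there to Lin. The basic relations among degree vectors of Weyl groups are in Garge \cite[\S4]{garge}. The main difficulty in Theorem~\ref{main} is that it is an integral statement, which does not follow from a comparison of rational cones (Remark~\ref{hole}).

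\section{Proofs}
The degree $1$ corresponds to circle factors, and we ignore it. We use the same symbol for a reflection group, its degrees and its degree vector. The \emph{simple vectors} are
$$S_n=\{2,3,\ldots,n\}\ (n\geq3),\qquad B_n=\{2,4,\ldots,2n\}\ (n\geq1),$$
$D_n$ $(n\geq4)$, $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$. A vector is \emph{Lie} if it is a sum of simple vectors. A \emph{list} is a finite multiset of simple vectors, and in formulas it stands for its sum.

Put $O_r=\{3,5,\ldots,2r+1\}$. The $B_r$ and $O_r$, $r\geq1$, form a basis, and
\begin{gather*}
S_{2r+1}=O_r+B_r,\qquad S_{2r+2}=O_r+B_{r+1},\\
D_{2r+1}=B_{2r}+O_r-O_{r-1},\qquad D_{2r+2}=B_{2r+1}+B_{r+1}-B_r,\\
G_2=B_1-B_2+B_3,\qquad F_4=B_1-B_2+B_4-B_5+B_6,\\
E_6=F_4-O_1+O_2-O_3+O_4,\qquad E_7=B_1-B_2+B_7-B_8+B_9,\\
E_8=B_1-B_3+B_4-B_5+B_7-B_8+B_{10}-B_{11}+B_{12}-B_{14}+B_{15}.
\end{gather*}
For $G_{12}=\{6,8\}$, $G_{24}=\{4,6,14\}$ and the dihedral groups $I_m=\{2,m\}$ we have
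\begin{gather*}
G_{12}=B_4-B_2,\qquad G_{24}=B_3+B_7-B_1-B_6,\\
I_8=B_1-B_3+B_4,\qquad I_{12}=B_1-B_5+B_6.
\end{gather*}
Every identity between degree vectors below is checked by substituting these formulas. Two recur often:
\begin{equation}\label{trade}
S_{2r+1}+B_{r+1}=S_{2r+2}+B_r,\qquad S_{n-1}+D_n=S_n+B_{n-1}.
\end{equation}
We express the first by saying that $S_{2r+1}$ \emph{trades} $B_{r+1}$ for $B_r$, and $S_{2r+2}$ trades $B_r$ for $B_{r+1}$. A linear functional $f$ will be specified by the numbers $b_r=f(B_r)$ and $c_r=-f(O_r)$.

By the Clark-Ewing classification \cite{CE74}, the part of $M_p$ in degrees at most $23$ is generated by simple vectors together with
\begin{alignat*}{2}
&G_{24}&&\qquad\text{for }p=2,\\
&G_{12}&&\qquad\text{for }p=3,\\
&\{4\},\ \{8,12\},\ \{4,8,12,20\},\ G(4,r,n)\ (r\mid4,\ 2\leq n\leq6)&&\qquad\text{for }p=5,\\
&I_8,\ I_{12}&&\qquad\text{for }p=887.
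\end{alignat*}
Here $G(4,r,n)=\{4,8,\ldots,4(n-1),4n/r\}$, and $G(4,1,6)$ is omitted. For the last line note that $886=2\cdot443$, $888=24\cdot37$, and none of $-1,-2,-3,5,-7$ is a square modulo $887$. The first two lines hold without any bound on the degrees.

\begin{lemma}\label{key}
Put $H=G_{12}+B_1$. Let $Z$ be a list with degrees at most $23$ which contains $B_1$ or $B_5$ but not $S_6$, and suppose that $H+Z$ is not Lie. Then $H+Z+aI_8+a'G_{12}\notin M_2\cap M_5$ for all $a,a'\geq0$.
\end{lemma}

\begin{proof}
We first find configurations which $Z$ cannot contain.

(i) \emph{$Z$ contains none of $B_2$, $B_3$, $B_6$, $B_7$, $S_4$, $S_5$, $S_7$, $S_{12}$, $D_4$, $D_{12}$.} Adding $H$ to these gives, in order, $B_1+B_4$, $G_2+B_4$, $F_4+B_5$, $G_2+D_8$, $S_3+B_4$, $S_3+D_5$, $G_2+S_8$, $F_4+S_{11}$, $B_3+B_4$, $F_4+B_{11}$.

Let $[X]$ be $1$ if $X\in Z$ and $0$ otherwise, and put
$$b_9=[S_{15}],\qquad b_{10}=b_9[S_{19}],\qquad b_{11}=b_{10}[S_{21}].$$
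Call $B_8$ \emph{forbidden} if $b_9=1$, and $B_r$ $(9\leq r\leq11)$ forbidden if $b_r=1$. A forbidden $B_8$ can be traded for $B_7$. The others lead to $B_9$, and $H+S_{15}+B_9=E_7+S_{16}+B_4$. So $Z$ contains no forbidden $B_r$, and none can be produced by rewriting members of $Z$ other than $S_{15},S_{19},S_{21}$.

(ii) \emph{If $b_9=1$, then $Z$ contains none of $D_{10}$, $\{S_8,D_9\}$, $\{F_4,D_5,D_9\}$, $\{S_{13},D_5,D_9\}$. If $b_{10}=1$, it does not contain $\{S_{10},D_{11}\}$.} This follows from \eqref{trade} and
\begin{gather*}
H+S_{15}+D_{10}=E_7+S_{16}+B_5,\qquad F_4+D_5+D_9=E_6+B_4+B_8,\\
H+S_{13}+S_{15}+D_5+D_9=E_6+S_{14}+S_{16}+B_4+B_5.
\end{gather*}

(iii) \emph{If $S_3,D_7\in Z$, then $D_5,E_6\notin Z$.} Indeed $S_3+D_7+D_5=S_8+B_1+B_6$ and $H+S_3+D_7+E_6=2F_4+S_{10}+B_1$.

Put $\theta=1$ if $b_{10}=1$ and $Z$ contains $\{S_9,D_{11}\}$ or $\{E_6,S_8,D_{11}\}$, and $\theta=0$ otherwise.

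(iv) \emph{If $\theta=1$, then $Z$ contains none of $B_5$, $D_6$, $\{S_{13},S_{17}\}$, $\{S_{13},G_2,D_8\}$.} The two sublists defining $\theta$ have sums $B_4+B_{10}+O_5$ and $F_4+D_5+B_{10}+O_5$. As $O_5+B_5=S_{11}$ and $B_{10}$ is forbidden, $B_5\notin Z$. Hence $B_1\in Z$, and $D_6\notin Z$ since $D_6+B_1=G_2+B_5$. In the last two cases $S_{19}$ trades $B_{10}$ for $B_9$, and either $S_{17}$ or the identity $G_2+D_8+B_9=E_7+B_4+B_8$ turns this into $B_8$. Then $S_{15}$ and $S_{13}$ trade it for $B_6$, and $H+B_6+O_5=F_4+S_{11}$.

We now construct a functional $f$ which is non-negative on the simple vectors with degrees at most $23$ and vanishes on the members of $Z$. Put $\kappa=b_9[D_5][D_9]$ and
$$b_1=b_4=0,\quad b_2=1,\quad b_5=\theta,\quad b_6=1+\theta+\kappa,\quad b_7=1+\theta[S_{13}],\quad b_8=b_7b_9.$$
Let $b_3=b_7$ if $D_8\in Z$, and $b_3=1$ otherwise. The values $b_r$ and
$$\begin{array}{c|c|c|c|c|c|c|c}
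G_2&F_4&E_7&D_4&D_6&D_8&D_{10}&D_{12}\\ \hline
b_3-1&\kappa&0&b_3+1&b_3-1+\theta&b_7-b_3&b_9+\theta&b_{11}+1+\kappa
\end{array}$$
are as required by (i), (ii), (iv) and the absence of forbidden $B_r$.

We have $b_6\geq b_7\geq\cdots\geq b_{11}$. Put $c_r=b_{r+1}$ for $6\leq r\leq10$ and $c_{11}=b_{11}$. Then $f(S_{23})=0$, and for $6\leq r\leq 10$ we get $f(S_{2r+2})=0$ and $f(S_{2r+1})=b_r-b_{r+1}\geq 0$. The last value is zero if $S_{2r+1}\in Z$: use (ii) for $r=6$, (iv) for $r=8$, and the definitions otherwise.

Next put $c_5=\theta$, $c_4=(\theta-b_{10})[D_{11}]$, and
$$c_3=\begin{cases}c_4-b_8&\text{if }D_9\in Z,\\ c_4[E_6]&\text{if }D_9\notin Z.\end{cases}$$
Then $c_3,c_4\leq0$, and $f$ is as required on $D_9$, $D_{11}$, $S_7$, $S_{11}$, $S_{12}$. The values on $S_8,S_9,S_{10}$ are $-c_3,-c_4,\theta-c_4$. By (ii) and the definition of $\theta$, each is zero if the vector in question belongs to $Z$.

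Finally let $\delta=\min(0,\kappa+c_3-c_4)$, so that $c_3\leq\delta\leq0$. Since $\kappa=1$ implies $b_8=1$ by (ii), we have $\delta=0$ if $D_5\in Z$, and $\delta=\kappa+c_3-c_4$ if $E_6\in Z$. Put
$$(c_1,c_2)=\begin{cases}(0,\delta)&\text{if }D_7\notin Z,\\
(c_3-b_6-\delta,\ c_3-b_6)&\text{if }D_7\in Z,\ S_3\notin Z,\\
(0,\ c_3-b_6)&\text{if }D_7,S_3\in Z.\end{cases}$$
Then $c_1,c_2\leq0$, and $f$ is as required on $S_3,\ldots,S_6$ and $D_7$. Moreover $c_2-c_1\leq\delta$, with equality in the first two cases. By (iii), the values $f(D_5)=c_1-c_2$ and $f(E_6)=\kappa+c_3-c_4+c_1-c_2$ are therefore as required too.

As $f(H)=f(G_{12})=-1$ and $f(I_8)=-b_3$, the functional $f$ is negative on the vector in the statement. Unless $\theta=\kappa=1$ we have $f(G_{24})=b_3+b_7-b_6\geq0$, so this vector is not in $M_2$. If $\theta=\kappa=1$, then $(b_1,\ldots,b_{10})=(0,1,1,0,1,3,1,1,1,1)$. On the single degrees $4,8,12$ the values of $f$ are then $1,-1,2$, and on $3,5,6,10,16,20$ they are non-negative. In each generator listed for $p=5$, the degrees $4$ and $12$ together occur at least as often as $8$. So $f$ is non-negative on these generators, and the vector is not in $M_5$.
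\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with existence. By \cite[Rem.~2.3]{ABGP},
$$y=G_{12}+2B_1+B_{10}+B_{12}+D_5+D_7+D_9+S_{14}+S_{15}$$
is the degree vector of a finite loop space of maximal degree $24$. The functional with
$$b=(0,2,2,1,1,4,1,1,2,0,0,0),\qquad c=(-5,-4,0,1,1,1,1,0,0,0,0)$$
is non-negative on the simple vectors with degrees at most $24$, and $f(y)=-1$. Extend $f$ to the degrees $h=25,26,\ldots$ in turn, each time choosing the least value which makes $f$ non-negative on the finitely many simple vectors of maximal degree $h$. Then $f$ vanishes on one of them, say $X_h$. The vector $y+X_h$ is realized by a finite loop space, has maximal degree $h$, and is not Lie.

For the converse, suppose that $x\in M_2\cap M_3\cap M_5\cap M_{887}$ has degrees at most $23$ and is not Lie. Write
$$x=L+iI_8+jI_{12}=L'+kG_{12}$$
with lists $L,L'$ and with $i+j\geq1$ and $k\geq1$ minimal. Thus no sublist of $L'$ becomes Lie on adding $G_{12}$. The same holds for $L$ and $I_8$ if $i>0$, and for $L$ and $I_{12}$ if $j>0$.

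The \emph{weight} of a list is the sum of the subscripts of its members other than the $S_n$ and $B_n$. A list is \emph{reducible} if a list of smaller weight has the same sum. Choose $L$ and $L'$ of least weight, so that they have no reducible sublists. The lists $\{S_{n-1},D_n\}$ are reducible, and so is $S_5+G_2=S_6+B_1$. For $X=B_2,B_3,S_4,D_4$ the vector $X^*=X+B_1-B_2$ equals $B_1,G_2,S_3,B_3$ respectively, and the left sides of
\begin{gather}
F_4+D_{10}+X=X^*+B_6+B_9,\qquad F_4+D_{10}+B_7=E_7+B_6+B_8,\label{redF}\\
E_7+X+B_8=X^*+B_7+B_9\label{redE}
\end{gather}
are reducible. By trading, so are $F_4+D_{10}+S_{14}$, $E_7+X+S_{16}$ and $E_7+X+S_{17}$. References to \eqref{redF} and \eqref{redE} include these variants.

Let $\beta_r,s_r,d_r,\gamma,\phi,\ve,\eta$ denote the multiplicity in $L$ minus the multiplicity in $L'$ of $B_r,S_r,D_r,G_2,F_4,E_6,E_7$. A positive value forces membership in $L$, and a negative value membership in $L'$. Comparing the coefficients of $O_6,\ldots,O_{11}$ gives $s_{23}=0$ and lets us put $z_r=s_{2r+1}=-s_{2r+2}$ for $6\leq r\leq10$. The remaining coefficients give
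\begin{align*}
\beta_1+s_3-d_4+\gamma+\phi+\ve+\eta+i+j&=0,\tag{B1}\\
\beta_2+s_4+s_5+d_4-d_6-\gamma-\phi-\ve-\eta+k&=0,\tag{B2}\\
\beta_3+s_6+s_7+d_4+d_6-d_8+\gamma-i&=0,\tag{B3}\\
\beta_4+s_8+s_9+d_5+d_8-d_{10}+\phi+\ve+i-k&=0,\tag{B4}\\
\beta_5+s_{10}+s_{11}+d_6+d_{10}-d_{12}-\phi-\ve-j&=0,\tag{B5}\\
\beta_6+s_{12}+z_6+d_7+d_{12}+\phi+\ve+j&=0,\tag{B6}\\
\beta_7-z_6+z_7+d_8+\eta&=0,\tag{B7}\\
\beta_8-z_7+z_8+d_9-\eta&=0,\tag{B8}\\
\beta_9-z_8+z_9+d_{10}+\eta&=0,\tag{B9}\\
\beta_{10}-z_9+z_{10}+d_{11}&=0,\tag{B10}\\
\beta_{11}-z_{10}+d_{12}&=0,\tag{B11}
\end{align*}
and, with $w=d_5+\ve$,
\begin{equation*}\tag{O}
\begin{gathered}
s_3+s_4=w,\qquad s_5+s_6=d_7-w,\qquad s_7+s_8=d_9+\ve-d_7,\\
s_9+s_{10}=d_{11}-d_9-\ve,\qquad s_{11}+s_{12}=-d_{11}.
\end{gathered}
\end{equation*}

\smallskip\noindent
\emph{Step 1: We have $s_6>0$ and $i=d_7=0$.}
From (B1), (B2) and (O),
\begin{equation}\label{anchor}
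s_6+d_6=i+j+k+\beta_1+\beta_2+d_7.
\end{equation}
Here $\beta_2\geq0$, since $G_{12}+B_2=B_4$.

Suppose $d_7<0$. Then $S_6\notin L'$, and $S_5\notin L'$ because $G_{12}+S_5+D_7=S_8+B_6$. So $w<0$, and $L'$ contains $D_7$, one of $S_3,S_4$, and one of $D_5,E_6$. This is impossible, since
\begin{align*}
G_{12}+D_7+S_3+D_5&=F_4+S_8+B_5,& G_{12}+D_7+S_3+E_6&=2F_4+S_{10},\\
G_{12}+D_7+S_4+D_5&=S_8+B_4+B_6,& G_{12}+D_7+S_4+E_6&=F_4+S_9+B_6.
\end{align*}
Hence $d_7\geq0$.

Note that $I_8+S_6=S_3+D_5$ and $G_{12}+2B_1=I_8+G_2$. If $\beta_1\leq-2$, it follows that $S_6\notin L'$, and Lemma~\ref{key} with $Z=L'-B_1$ gives a contradiction. If $d_6>0$, then $j=0$ because $I_{12}+D_6=G_2+B_6$, so $i>0$ and $S_6\notin L$. As $I_8+D_6=H+B_5$, Lemma~\ref{key} with $Z=L-D_6+B_5$ again gives a contradiction.

Thus $\beta_1\geq-1$ and $d_6\leq0$, and \eqref{anchor} yields $s_6>0$. From $S_6\in L$ we get $i=0$ and $D_7\notin L$, so $d_7=0$.

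\smallskip\noindent
\emph{Step 2: Inequalities.}
From now on write $I=I_{12}$. Since $j>0$, no sublist of $L$ becomes Lie on adding $I$. The identities
\begin{gather*}
I+B_4=F_4+B_2,\quad I+B_5=B_1+B_6,\quad I+B_{11}=D_{12}+B_1,\\
I+S_{11}=S_{12}+B_1,\qquad I+S_6+S_8=F_4+S_5+S_7,\\
I+S_6+S_9=E_6+S_4+S_7,\qquad I+S_6+D_8=F_4+S_5+B_7
\end{gather*}
give the following signs, which we use without further comment:
$$\beta_4,\ \beta_5,\ \beta_{11},\ s_8,\ s_9,\ s_{11},\ d_6,\ d_8\ \leq\ 0.$$
Similarly \eqref{trade} and
\begin{gather*}
I+D_5+S_3=F_4+S_5+B_1,\qquad I+D_5+D_9=E_6+B_2+B_8,\\
I+S_6+D_5+S_{10}=E_6+S_5+S_7+B_5,\qquad I+F_4+S_{10}=E_6+D_7+S_3
\end{gather*}
show that
\begin{equation}\label{signs}
d_5>0\ \Longrightarrow\ w,d_9,s_{10}\leq0,\qquad s_{10}>0\ \Longrightarrow\ \phi,d_5,d_{11}\leq0.
\end{equation}
Put $\nu=d_5+s_8+d_8\leq d_5$. Using (O) and the equations indicated, we obtain
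\begin{align}
d_{10}&<\phi+\ve+\nu&&\text{from (B4)},\label{i1}\\
d_9+d_{10}+s_{10}&<\phi+\nu+d_{11}&&\text{from (B4)},\label{i2}\\
d_{12}&\leq\nu+s_9+s_{10}-2&&\text{from (B4), (B5)},\label{i3}\\
d_{10}+\eta&\leq d_9+\beta_2+\beta_3+s_4+2d_4&&\text{from (B2)--(B4)},\label{i4}\\
\beta_6+z_6&\geq d_{11}-d_{10}-s_{10}&&\text{from (B5), (B6)}.\label{i5}
\end{align}

\smallskip\noindent
\emph{Step 3: If $d_9>0$ and $d_{11}>0$, then $d_{10}>0\geq\phi$.}
By \eqref{signs} and (O), $s_{10}\leq0$ and $s_7\geq d_{11}>0$. So $L$ contains
$$S_7+D_9+D_{11}=S_{12}+B_3+B_8+B_{10}-B_6.$$
This becomes reducible on adding $B_6$ or, by \eqref{redF}, $F_4+D_{10}$. By trading and \eqref{redE}, it also becomes reducible on adding $S_{13}$ together with one of $B_7,S_{15},E_7$. In particular $\beta_6\leq0$. If $d_{10}\leq0$, then $z_6>0$ by \eqref{i5} and $\beta_7+z_7+\eta>0$ by (B7), which we have just excluded. Hence $d_{10}>0$, and so $\phi\leq0$.

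\smallskip\noindent
\emph{Step 4: We have $s_5\geq0$.}
Suppose $s_5<0$. Adding $B_1,B_3,S_7$ to $G_{12}+S_5$ gives $S_3+D_5$, $S_6+B_4$, $S_6+S_8$, and the lists $\{S_5,G_2\}$, $\{S_5,D_6\}$ are reducible. So $\beta_1,\beta_3,s_7,\gamma,d_6\geq0$. Now (B3) gives $d_4<0$, whence $s_3\geq0$, and (B1) gives $\phi+\ve+\eta<0$. Also $\nu\leq0$: this is clear if $d_5\leq0$, and otherwise $\nu\leq w+d_9\leq0$ by (O) and \eqref{signs}. Hence \eqref{i1} gives
$$d_{10}+\eta<0.$$

We claim that $S_{17}\notin L'$, so that $z_8\geq0$. If $\eta<0$, this follows from \eqref{redE} with $X=D_4$. If $\eta\geq0$, then $d_{10}<0$, so $\phi\geq0$ by \eqref{redF}, and $\ve<0$. The claim then follows from
$$G_{12}+S_5+D_4+D_{10}+E_6+S_{17}=S_6+D_5+D_9+S_{18}+B_6.$$

Next, \eqref{i3} gives $d_{12}<0$. This is immediate if $s_{10}\leq0$; if $s_{10}>0$, use $d_5\leq0$ and $s_8+s_9+s_{10}=d_{11}-s_7\leq0$. By (B11), $S_{22}\in L$. It would trade $B_{10}$ for $B_{11}$, so $\beta_{10}\leq0$ and $z_9\leq d_{11}+d_{12}$. By (B9), $\beta_9+z_9>0$. If $z_9<0$, then $B_9,S_{20},S_{22}\in L$, which again produces $B_{11}$. Hence $d_{11}+d_{12}\geq0$. In particular $d_{11}>0$, $s_{10}\leq0$ and $s_7\geq d_9+\ve\geq d_{11}$.

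If $\eta\geq0$, then $\ve<0$ gives $d_9>0$, while $d_{10}<0$. This contradicts Step~3. So $\eta<0$, and \eqref{redE} applied to $L'$ gives $\beta_8\geq0\geq z_7$. Then $d_9<0$ by (B8), so $\ve>d_{11}>0$. As $d_5>d_{12}$ by \eqref{i3}, we also have $w>0$. Thus, for $a=1$ or $2$, the list $L$ contains
$$S_{a+2}+S_7+E_6+D_{11}=F_4+S_6+S_{12}+B_a+B_{10}-B_6.$$
This becomes reducible on adding $B_6$, $B_7+S_{13}$ or $B_7+D_{10}$. So $\beta_6\leq0$. But \eqref{i5} and (B7) give $\beta_6+\beta_7+z_7\geq d_{11}-(d_{10}+\eta)>0$, so $\beta_7>0$, and \eqref{i5} gives $z_6+d_{10}>0$. This is a contradiction.

\smallskip\noindent
\emph{Step 5: Preparation for the last two cases.}
We now have $w=-s_5-s_6<0$, and hence
\begin{equation}\label{caseB}
d_{10}\leq\phi-2,\qquad d_5+d_{11}\leq0.
\end{equation}
The first inequality follows from \eqref{i1}. With Step~3 it shows that $d_9$ and $d_{11}$ are not both positive. So if $d_5>0$ or $d_{11}>0$, then $d_9,s_{10}\leq0$ by \eqref{signs}, and $d_5+d_{11}=w+d_9+s_9+s_{10}<0$. This proves the second.

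Put $\sigma=z_9+d_9+d_{10}$. In each remaining case we shall find a sublist $Q$ of $L$, involving none of $S_{13},\ldots,S_{18}$ and no $B_r$, such that $I+Q+B_9$ is Lie. This implies $\beta_9\leq0$, and so by (B8) and (B9)
\begin{equation}\label{eight}
\beta_8-z_7\geq-\sigma.
\end{equation}
It also implies the following.
\begin{itemize}
\item[($*$)] \emph{If $\sigma$, $\sigma+\eta$ and $z_9+d_{10}+\eta$ are negative, then $S_{14},S_{16},S_{18}\in L$ and $\sigma+\eta\geq d_{11}-d_{10}-s_{10}$.}
\end{itemize}
Indeed, using (B9), \eqref{eight}, (B7), and the fact that no $B_r\in L$ can be traded up to $B_9$, we get in turn $z_8<0$, $\beta_8\leq0$, $z_7\leq\sigma<0$, $\beta_7\leq0$, $z_6\leq\sigma+\eta<0$ and $\beta_6\leq0$. Now apply \eqref{i5}.

\smallskip\noindent
\emph{Step 6: The case $s_{10}>0$.}
Here $\phi,\nu,d_{11}\leq0$, so $d_{10}<0$. We take $Q=\{S_6,S_{10}\}$, since
\begin{equation}\label{ten}
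I+S_6+S_{10}+B_9=E_6+D_{10}+S_4+S_7.
\end{equation}
If $z_9>0$, then $S_{19}\in L$ and $\beta_{10}\leq0$, so (B10), (B11) and \eqref{i3} give
\begin{equation}\label{up}
0<z_9\leq z_{10}\leq d_{12}\leq\nu+s_{10}-2.
\end{equation}
In any case $z_9<s_{10}$, so $\sigma<0$ by \eqref{i2}. By \eqref{eight}, $L$ contains $B_8$ or $S_{16}$. Now
$$I+S_6+S_{10}+E_7+B_8=E_6+D_{10}+S_3+S_7+B_7,$$
and the same holds with $S_{16},S_{15}$ in place of $B_8,B_7$. Hence $\eta\leq0$.

If $z_9+d_{10}<0$, then ($*$) and \eqref{i2} give $z_9+d_{10}\geq d_{11}-d_9-d_{10}-s_{10}>0$, which is absurd. So $z_9+d_{10}\geq0$, and \eqref{up} holds. Adding \eqref{up} and \eqref{i2} gives $d_9<2\nu\leq\nu$. By (B3), (O) and Step~4, $\beta_3+d_4+\gamma\geq\nu-d_9>0$. Therefore one of the following left sides is $I$ plus a sublist of $L$:
\begin{gather*}
I+S_{10}+B_3=S_7+D_9+B_1+(B_6-B_8),\\
I+S_{10}+D_4=S_7+D_9+B_2+(B_6-B_8),\\
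\begin{split}
I+2S_{10}+G_2&+S_6+D_{12}+S_{19}+S_{21}\\
&=2S_7+D_9+S_3+E_6+D_{10}+S_{20}+S_{22}+(B_6-B_8).
\end{split}
\end{gather*}
So no $B_r\in L$ equals or can be traded up to $B_8$. As in ($*$) we get $\beta_8\leq0$, $z_7<0$, $\beta_7\leq0$ and $z_6<0$. Thus $S_{14},S_{16}\in L$. Since $S_{14}+S_{16}+(B_6-B_8)=S_{13}+S_{15}$, the vector $I+L$ is Lie, a contradiction.

\smallskip\noindent
\emph{Step 7: The case $s_{10}\leq0$.}
If $d_{12}<0$, then $S_{22}\in L$ by (B11). If $d_{12}\geq0$, then $d_5>0$ by \eqref{i3}, $d_{11}<0$ by \eqref{caseB}, and $s_{12}>0$ by (O). Accordingly one of
\begin{align}
I+S_{22}+B_{10}&=D_{12}+S_{21}+B_1,\label{fin1}\\
I+S_6+D_5+S_{12}+B_{10}&=E_6+D_{11}+S_5+S_7+B_6\label{fin2}
\end{align}
shows that $\beta_{10}\leq0$. By (B10), (B11), \eqref{i3} and \eqref{caseB},
$$z_9\leq d_{11}+d_{12}\leq s_{10}-2<0.$$
So $S_{20}\in L$, and we may take $Q=\{S_{20},S_{22}\}$ or $\{S_{20},S_6,D_5,S_{12}\}$. Also $\sigma\leq\phi-3$ by \eqref{i2} and \eqref{caseB}. There are four subcases.

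(a) $d_9\leq0$ and $d_{10}\leq0$. Then $\sigma<0$, so $L$ contains $B_8$ or $S_{16}$. If $\eta>0$, then $\beta_2,\beta_3,s_4,d_4\leq0$ by \eqref{redE}. By \eqref{i4} it follows that $d_{10}+\eta\leq0$, whatever the sign of $\eta$. Now ($*$) gives $S_{14},S_{16},S_{18}\in L$ and $z_9\geq\sigma+\eta\geq d_{11}$. Hence $d_{12}\geq0$ and \eqref{fin2} applies. As
$$S_{14}+S_{16}+S_{18}+S_{20}+B_6-B_{10}=S_{13}+S_{15}+S_{17}+S_{19},$$
the vector $I+L$ is Lie, a contradiction.

(b) $d_9\leq0$ and $d_{10}>0$. Then $F_4,D_{10}\in L$ by \eqref{caseB}. So \eqref{redF} gives $\beta_2,\beta_3,s_4,d_4,\beta_7\leq0\leq z_6$, and $d_{10}+\eta\leq0$ by \eqref{i4}. Hence $z_8<0$ and $\beta_8\leq0$. Adding (B7)--(B9) now gives $z_6\leq z_9<0$, a contradiction.

In the other two subcases $d_9>0$. Then $d_5\leq0$ and $d_{12}<0$, so $Q=\{S_{20},S_{22}\}$. By \eqref{fin1}, there is no sublist $R$ of $L-Q$ such that $R+B_1-B_9$ is Lie.

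(c) $d_9>0$ and $\phi>0$. We have
$$F_4+D_9+S_6+B_1=E_6+S_3+B_3+B_8.$$
Adding $S_{18}$, $E_7$ or $F_4+D_{10}$ produces $B_9$, by \eqref{trade}, \eqref{redE} or \eqref{redF}. If $d_{10}>0$, a second $F_4$ is available by \eqref{caseB}. Hence $z_8\geq0$ and $\eta,d_{10}\leq0$. As $z_9<0$ and $\beta_9\leq0$, this contradicts (B9).

(d) $d_9>0$ and $\phi\leq0$. Then $\sigma\leq-3$, $d_{10}\leq-2$, and $d_{11}-d_{10}-s_{10}>0$ by \eqref{i2}. So ($*$) rules out $\eta\leq1$, and $L$ contains two copies of $E_7$. It contains $B_6$ or $S_{13}$ by \eqref{i5}, and $B_8$ or $S_{16}$ by \eqref{eight}. But
$$2E_7+D_9+S_6+B_6+B_8+B_1-B_9=E_6+D_{10}+S_3+G_2+2B_7.$$
Replacing $B_6$ by $S_{13}$ on the left turns one $B_7$ on the right into $S_{14}$, and replacing $B_8$ by $S_{16}$ turns the other into $S_{15}$. This last contradiction shows that $x$ is Lie, and the theorem follows from Lemma~\ref{realize}.
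\end{proof}

\begin{rem}\label{hole}
A vector can have a Lie multiple without being Lie. For instance, direct inspection shows that $v=I_{12}+D_5+S_{10}$ is not Lie, whereas $2v=E_6+D_5+D_7+S_5+S_{10}+B_1$. Hence Theorem~\ref{main} cannot be read off from truncations of the cones in \cite[Thm.~1.3]{ABGP}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{infinite}]
Put $m=7\cdot2^n-1\geq27$ and $h=4m+2$, and consider only degrees at most $h$. Let
$$P=\{7\cdot2^u-1:0\leq u\leq n\},\qquad R=\{2^u-1:2\leq u\leq n+2\},$$
and $T=\{m+1,\ldots,2m+1\}$. These sets are disjoint. Define two functionals, all unspecified coordinates being zero:
\begin{itemize}
\item $f'$ has $b_r=1$ for $r\in P$;
\item $f''$ has $b_6=2$, $b_r=1$ for all other $r\in\{2\}\cup P\cup R\cup T$, and $c_r=1$ for $m<r\leq2m$.
\end{itemize}
Both are non-negative on all $B_r$ and $S_r$. The vectors $D_{2r+1}$ and $D_{2r+2}$ in our range have $r\leq m$, so both functionals are non-negative on the former. On $D_{2r+2}$ the value is $b_{2r+1}+b_{r+1}-b_r$. For $f'$ this is non-negative, except that $f'(D_{2m+2})=-1$. For $f''$ it is zero when $r=2,6$, and otherwise $b_r>0$ implies $b_r=b_{2r+1}=1$. In particular $f''(D_{2m+2})=1$. On $G_2,F_4,E_6,E_7,E_8$ the values of $f'$ are $0,1,1,0,0$ and those of $f''$ are $0,1,1,0,1$. Finally $f'(G_{12})=0$ and $f''(G_{24})=0$.

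It follows that $f=f'+f''$ is non-negative on Lie vectors. Moreover $f''\geq0$ on $M_2$. Since $D_{2m+2}$ has maximal degree $h$, we also have $f'\geq0$ on the elements of $M_3$ with all degrees less than $h$. Hence
\begin{equation}\label{below}
f(y)\geq0\quad\text{for all }y\in\textstyle\bigcap_pM_p\text{ with all degrees less than }h.
\end{equation}

Let $\Lambda$ be the group generated by the simple vectors on which $f$ vanishes. We claim that $B_r\equiv f(B_r)B_2\pmod\Lambda$ for all $r$. This is clear if $f(B_r)=0$. Otherwise we use the following vectors, all killed by $f$.
\begin{itemize}
\item $G_2$ gives $B_3\equiv B_2$, and $D_{2r+2}$ for $r\in R$ gives $B_{2r+1}\equiv B_r$. This proves the claim on $R$ and at the point $2^{n+3}-1$ of $T$.
\item $S_{2r+1}$ and $S_{2r+2}$ for $m<r\leq2m$ extend it to all of $T$.
\item $D_{2m+2}$ gives $B_m\equiv2B_2$. Then $D_{2r+2}$ for $r\in P$, $6<r<m$, gives $B_r\equiv2B_2$, and $D_{14}$ gives $B_6\equiv B_7+B_{13}\equiv3B_2$.
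\end{itemize}

By the claim, each of the four vectors
$$G_{24},\qquad G_{12},\qquad G(4,1,8)=\textstyle\sum_{r=1}^8(B_{2r}-B_{2r-1}),\qquad I_8$$
is congruent to $-B_2$ modulo $\Lambda$. They lie in $M_p$ for $p=2$, for $p\equiv1,3$, for $p\equiv5$ and for $p\equiv7\pmod8$, respectively. Let $\Sigma$ be the sum of the simple vectors killed by $f$. For large $N$, the vector $x=G_{12}+N\Sigma$ differs from each of the four by a Lie vector. So $x\in\bigcap_pM_p$, and $f(x)=-1$.

Write $x$ as a sum of indecomposable elements of the monoid $\bigcap_pM_p$. One summand $y$ has $f(y)<0$. No positive multiple of $y$ is Lie, and by \eqref{below} its maximal degree is $h=28\cdot2^n-2$. Lemma~\ref{realize} realizes $y$ by the required space $Y_n$.
\end{proof}

\end{document}
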